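\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\defnn}[1]{\textbf{\emph{#1}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{The Worst-Case Backlog of MaxWeight in an Input-Queued Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{MaxWeight} is the standard throughput-optimal scheduler for an $N\times N$ input-queued switch: in each time slot, it serves a matching whose queues have the largest total length. Under traffic with bounded bursts, the usual Lyapunov argument bounds its backlog by a polynomial in $N$, but this bound diverges as the load approaches $1$.

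Sharifnassab, Tsitsiklis, and Golestani (Stochastic Systems, 2020) proved a bound that does not depend on the load, for traffic that stays close to fixed rates. It has remained open how such a bound must grow with $N$, and in particular whether polynomial buffers suffice for MaxWeight, as they do for other schedulers.

We show that they do not. If each port receives at most $\tau+O(1)$ packets in any $\tau$ consecutive slots, then the worst-case backlog of MaxWeight lies between
\[
2^{\Omega(N^2)}\qquad\text{and}\qquad 2^{O(N^2\log N)}.
\]
The backlog can be $2^{\Omega(N)}$ even when every flow stays within $O(1)$ packets of a constant rate, so the constant of Sharifnassab et al.\ is exponential for a single switch. For such traffic we also show that the Lyapunov bounds, $\sqrt T$ after $T$ slots and $1/\eps$ at load $1-\eps$, have optimal exponents.
\end{abstract}

\section{Introduction}\label{sec:intro}

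\textbf{The input-queued switch.}
A switch has $N$ inputs and $N$ outputs, and keeps a queue of packets for each input--output pair. In each time slot, a scheduler picks a matching between inputs and outputs, and one packet leaves each matched queue. The \defnn{backlog} is the length of the longest queue. It measures how much buffer space is needed to avoid dropping packets.

The benchmark scheduler is \defnn{MaxWeight}, introduced by Tassiulas and Ephremides~\cite{TE}, which picks a matching of largest total queue length. MaxWeight is stable under random traffic whenever no port is overloaded~\cite{MMAW,DP}, and it needs no knowledge of the arrival rates. A long line of work studies queue lengths in the switch under random traffic at loads close to $1$; see~\cite{MS,LTX,AW}.

\para{Deterministic traffic.}
Guarantees against packet loss are usually stated for deterministic traffic with bounded bursts~\cite{Cruz,BKRSW}. We consider two standard conditions. Traffic is \defnn{$\sigma$-admissible} if each input and each output receives at most $\tau+\sigma$ packets in any $\tau$ consecutive slots. Traffic has \defnn{jitter} $\sigma$ if there is a rate matrix $\Lambda$ such that, for all $i,j,t$, the number of arrivals to queue $(i,j)$ in the first $t$ slots is within $\sigma$ of $t\Lambda_{ij}$. Its \defnn{load} is then the largest row or column sum of $\Lambda$.

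Polynomial buffers suffice for such traffic, even at full load, if the scheduler is designed for the purpose (see~\cite{RGT} and Lemma~\ref{lem:reference}). For MaxWeight, a quadratic Lyapunov function bounds the backlog after $T\ge\sigma$ slots, at jitter $\sigma\ge1$ and load $1-\eps$, by
\begin{equation}\label{eq:lyap}
N^{O(1)}\cdot\min\bigl\{\sqrt{\sigma T},\ \sigma/\eps\bigr\}.
\end{equation}
This says nothing about long runs at full load. Andrews, Jung, and Stolyar~\cite{AJS} proved that MaxWeight is stable at critical load for fixed traffic. Sharifnassab, Tsitsiklis, and Golestani~\cite{STG,STGhybrid} then showed that every network has a \emph{sensitivity constant}, which bounds the distance between the queues and their fluid model in terms of the jitter alone. Their theorem removes $T$ and $\eps$ from \eqref{eq:lyap}, and it underlies later results on heavy-tailed traffic~\cite{ST}. It does not say how the constant scales with $N$.

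The closest lower bound is due to Andrews and Zhang~\cite{AZ}, who showed that MaxWeight can have exponentially long queues at a wireless base station. There, the adversary also changes the available service rates over time. In a switch the schedules never change and all service rates are $0$ or $1$. To our knowledge, no superpolynomial lower bound was known in this setting.

\para{Our results.}
Our main result determines the worst-case backlog of MaxWeight up to a logarithmic factor in the exponent. The lower bound holds for every deterministic tie-breaking rule.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
There is an absolute constant $\sigma$ such that, for all sufficiently large $N$, some $\sigma$-admissible traffic forces MaxWeight to reach backlog $2^{\Omega(N^2)}$. In this traffic, each input receives exactly one packet per slot.
\end{restatable}

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
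Under $\sigma$-admissible traffic, the backlog of MaxWeight is at most $(\sigma+1)\cdot 2^{O(N^2\log N)}$ at all times.
\end{restatable}

Thus the exponent scales with the number of queues, and not with the number of ports. We do not know whether the factor $\log N$ can be removed.

The traffic in Theorem~\ref{thm:lower} keeps shifting its rates from one queue to another. Our second contribution is to show that the backlog is exponential even for fixed rates, and to determine how quickly it can build up.

\begin{restatable}{theorem}{thmjitter}\label{thm:jitter}
For every $\delta>0$ there is a constant $C$ such that the following holds for all $R\ge2$, $\sigma\ge C$, and $N\ge C\log R$. There is traffic with jitter $\sigma$ and load at most $1-R^{-1-\delta}/C$ under which MaxWeight, however it breaks ties, reaches backlog $R\sigma$ within $C\sigma R^{2+\delta}$ slots.
\end{restatable}

Taking $N=O(\log R)$ shows that the exponents of both $T$ and $\eps$ in \eqref{eq:lyap} are optimal. Taking $R=2^{\Omega(N)}$ shows that the sensitivity constant of the switch is $2^{\Omega(N)}$ (Corollary~\ref{cor:sens}). The constants in our lower bounds are very large, and we have not tried to reduce them.

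\para{Techniques and paper outline.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:overview} describes the main ideas. Sections~\ref{sec:lower}, \ref{sec:upper}, and~\ref{sec:jitter} prove Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:jitter}, and can be read in any order. Both lower bounds make the switch behave like a cascade of \emph{charge pumps}, the circuits that turn a small alternating voltage into a large steady one~\cite{CW,Dickson}.

\section{Preliminaries}\label{sec:prelim}

The \defnn{state} after slot $t$ is a nonnegative integer matrix $Q_t$, with $Q_0=0$. In slot $t$, a matrix $A_t$ of packets arrives, giving $Q_t^+=Q_{t-1}+A_t$. MaxWeight then \defnn{serves} a permutation matrix $P$ that maximizes $\ip{Q_t^+}{P}$, and removes one packet from each nonempty queue selected by $P$. Ties may be broken by any function of the past. The slot is \defnn{wasteful} if $P$ selects an empty queue. Inner products and norms of matrices are Euclidean, and $I$ is the identity matrix.

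Let $S_t=Q_t^+-Q_t$ be the matrix of departures, and let $\mathcal P$ be the polytope of nonnegative matrices whose row and column sums are at most $1$. The vertices of $\mathcal P$ are the matchings, so $S_t$ maximizes $\ip{Q_t^+}{\cdot}$ over $\mathcal P$.

For completeness, we recall the standard proof of \eqref{eq:lyap}. Set $X_t=t\Lambda-\sum_{t'\le t}S_{t'}$, so that $\|Q_t^+-X_t\|\le2N\sigma$. Adding $\eps$ to any one entry of $\Lambda$ gives a point of $\mathcal P$. Hence $\ip{Q_t^+}{\Lambda-S_t}\le-\eps\|Q_t^+\|/N$, and
\[
\|X_t\|^2-\|X_{t-1}\|^2\le2\ip{X_t}{\Lambda-S_t}\le6N^{3/2}\sigma-2\eps\|Q_t^+\|/N .
\]
Summing gives the first bound. The second holds because $\|X_t\|$ can increase only when $\|Q_t^+\|\le3N^{5/2}\sigma/\eps$.

\section{Technical Overview}\label{sec:overview}

\subsection{Overview of the Lower Bound}

We send traffic along $\Theta(N^2)$ permutations, indexed by the cells of a square grid. The \emph{slack} of a cell is the amount by which the identity outweighs its permutation. Sending packets along a cell lowers its slack, and MaxWeight serves a cell, raising its slack, only when that slack is about zero or less. So each cell acts as a battery that the adversary can drain but only MaxWeight can charge.

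\para{Adding two batteries.}
Consider four cells that form a rectangle. The slacks on one diagonal, minus the slacks on the other, form a quantity that is nearly conserved as long as a chosen corner $e$ is not served. Suppose the two neighbors of $e$ have slack $R$ and the opposite corner has slack $0$. Draining the neighbors then forces MaxWeight to serve $e$, unless $e$ already has slack about $2R$. We recharge the neighbors recursively and repeat. A cell can also copy its slack along a row or column. Thus we nearly double the slack for every four cells that we use.

\para{Ignoring side effects.}
Along the way, MaxWeight may serve other cells or waste a slot. Each such event makes progress that cannot be undone, so we can repeat until none of them can occur again. The proof only analyzes the system from that point on.

\subsection{Overview of the Upper Bound}

We compare MaxWeight with a schedule that has polynomial backlog. The difference of the two states moves greedily with respect to $\mathcal P$, up to a bounded error. We bound it with a potential that is a maximum of one convex function for each face of $\mathcal P$. Qualitative bounds for greedy dynamics on polytopes go back to Adler et al.~\cite{Adler}, and the idea of letting a radius grow geometrically with the dimension also appears in the analysis of greedy vector balancing by Czerwi\'nski et al.~\cite{GVB}. Every slack of a constraint at a vertex of $\mathcal P$ is $0$ or $1$, and so we lose only a factor $O(N)$ per dimension.

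\subsection{Overview of the Tradeoff for Constant Rates}

With fixed rates, the adversary no longer chooses when to drain a battery. We instead let the batteries leak at all times, with later levels leaking more slowly. Each level multiplies the amplitude by $\Omega(m)$ and the running time by $O(m^2)$, for a large constant $m$.

To bound the time, we give each level a quadratic potential and a linear one, and show that the first cannot grow unless the second does. We do this in a model that allows negative queues, and then show that either the true system follows this model, or it has already become large by hitting zero. Kuszmaul and Narayanan~\cite{KN} used both of these devices, a pair of potentials per level and a variant with negative loads, for the variable-processor cup game.

\section{Lower Bounding Backlog}\label{sec:lower}

Throughout this section, $k=10^8$, $s=24000k$, and $n\ge40000$ is the largest even integer with $(4n+1)k\le N$. We identify input $i$ and output $i$ with a vertex $i$, and queue $(i,j)$ with an arc from $i$ to $j$.

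\subsection{Cells and Slacks}

Take disjoint directed paths $\rho,\alpha_1,\dots,\alpha_{2n},\beta_1,\dots,\beta_{2n}$, each on $k$ vertices. Add an arc from the end of $\rho$ to the start of each $\alpha_a$, and from the end of each $\beta_b$ to the start of $\rho$. For each \defnn{cell} $c=(a,b)\in[2n]^2$, add an arc from the end of $\alpha_a$ to the start of $\beta_b$. The directed cycles of this graph are the cycles $\rho\,\alpha_a\beta_b$, one for each cell. Let $P_c$ be the permutation matrix that follows the cycle of $c$ and fixes all other vertices.

Packets will arrive only on these arcs and on the diagonal. Any two cycles intersect, so a slot that is not wasteful serves either $I$ or some $P_c$.

The \defnn{slack} of a cell is the linear function $g_c(Q)=\ip{Q}{I-P_c}$. Note that $\|I-P_c\|^2=6k$. Grouping the entries by path gives
\begin{equation}\label{eq:split}
g_{(a,b)}=r+u_a+v_b-q_{(a,b)} .
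\end{equation}
Here $q_c$ is the entry on the arc of $c$, and $r$, $u_a$, $v_b$ are signed sums of the entries belonging to $\rho$, $\alpha_a$, $\beta_b$. The arc entering $\alpha_a$ belongs to $\alpha_a$, and the arc leaving $\beta_b$ belongs to $\beta_b$. So these sums have $2k-1$, $2k$, and $2k$ terms, and no two share an entry.

Suppose $\Delta=\sum_cy_c(I-P_c)$. Write $Y$ for the sum of all the $y_c$, and $Y_a$ and $Y^b$ for their sums over row $a$ and column $b$. Then $q_c(\Delta)=-y_c$, and
\begin{equation}\label{eq:norm}
\|\Delta\|^2=\sum_cy_cg_c(\Delta)=(2k-1)Y^2+2k\sum_aY_a^2+2k\sum_b(Y^b)^2+\|y\|^2 .
\end{equation}

For a set $J$ of cells, a \defnn{$J$-step} is a slot whose arrivals are $I$ or $P_c$ for some $c\in J$. Over a sequence of $J$-steps with no waste, the state changes by a matrix $\Delta$ of the above form, where $y_c$ is the number of times $P_c$ is served minus the number of times it arrives. A state is \defnn{$J$-settled} if $g_c\ge-3k$ for all cells $c$, and $g_c\le3k$ for all $c\in J$.

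\begin{lemma}\label{lem:settle}
Suppose that, from the current state $Q$, no sequence of $J$-steps contains a wasteful slot. Then some sequence of $J$-steps leads to a $J$-settled state $Q'$ with $\|Q'\|\le\|Q\|$.
\end{lemma}
\begin{proof}
Choose the sequence, possibly empty, that minimizes the integer $\|Q'\|^2$. Consider one more $J$-step, with arrivals $A$. All permutation matrices have the same norm, so MaxWeight serves one that minimizes the norm of the next state. Hence $\|Q'\|\le\|Q'+A-P\|$ for every permutation matrix $P$. Taking $(A,P)=(I,P_c)$ gives $g_c(Q')\ge-3k$. Taking $(A,P)=(P_c,I)$, for $c\in J$, gives $g_c(Q')\le3k$.
\end{proof}

A \defnn{rectangle} consists of four distinct cells $e=(a',b')$, $f=(a',b)$, $f'=(a,b')$, and $o=(a,b)$. By \eqref{eq:split}, the function
\[
\Gamma:=g_f+g_{f'}-g_e-g_o
\]
equals $q_e+q_o-q_f-q_{f'}$. The next lemma is the source of all amplification.

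\begin{lemma}\label{lem:rect}
Suppose that, from the current state $Q$, no sequence of $\{f,f'\}$-steps contains a slot that is wasteful or serves $P_e$. Let $M\ge0$ be such that all slacks of $Q$ are at least $-M$, and $g_f(Q),g_{f'}(Q)\le M$. Then $\Gamma(Q)\le12k+M/100$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:settle} with $J=\{f,f'\}$ to reach $Q'=Q+\Delta$. Then $\Gamma(Q')\le12k$. Moreover $y_e=0$, and $y_c\ge0$ for $c\notin J$. By \eqref{eq:norm}, it follows that $\|y\|_1\le Y+2|y_f|+2|y_{f'}|\le5\|\Delta\|$. Since $\|Q'\|\le\|Q\|$,
\[
\|\Delta\|^2\le-2\ip{Q}{\Delta}=-2\sum_cy_cg_c(Q)\le2M\|y\|_1 ,
\]
and so $\|\Delta\|\le10M$.

Now consider $5Y-4Y_{a'}-4Y^{b'}-2Y_a-2Y^b$. In this sum, $y_f$ and $y_{f'}$ have coefficient $-1$, and every other $y_c$ except $y_e$ has coefficient at least $1$. By Cauchy--Schwarz and \eqref{eq:norm},
\[
-\Gamma(\Delta)=y_o-y_f-y_{f'}\le5Y-4Y_{a'}-4Y^{b'}-2Y_a-2Y^b\le\sqrt{\frac{65}{2k-1}}\,\|\Delta\|\le\frac M{100}.
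\]
The lemma follows from $\Gamma(Q)=\Gamma(Q')-\Gamma(\Delta)$.
\end{proof}

Let $E_0$ be the set of cells $(a,b)$ with $a\le n$ or $b\le n$. We show that, as long as these cells are kept settled, draining a battery barely affects cells that are not in use.

\begin{lemma}\label{lem:transfer}
Let $E\supseteq E_0$ and $\Delta=\sum_{c\in E}y_c(I-P_c)$. Suppose that $|g_c(\Delta)|\le6k$ for all $c\in E$, apart from at most two cells for which $|g_c(\Delta)|\le M$. Then $|g_e(\Delta)|\le90k+20M/n$ for every cell $e\notin E$.
\end{lemma}
\begin{proof}
The vector $(g_c(\Delta))_{c\in E}$ has norm at most $L:=12kn+2M$. By \eqref{eq:norm}, $\|\Delta\|^2\le L\|y\|\le L\|\Delta\|$. Thus $\|\Delta\|$, and with it every $|Y_a|$ and $|Y^b|$, is at most $L$.

Write $g_{(a,b)}(\Delta)=\phi_a+\psi_b+y_{(a,b)}$, where $\phi_a=r(\Delta)+u_a(\Delta)$ and $\psi_b=v_b(\Delta)$. Average this over the cells of $E$ in row $a$, of which there are at least $n$. If $\bar\psi_a$ is the average of $\psi_b$ over these cells, then
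\[
|\phi_a+\bar\psi_a|\le6k+2M/n+L/n=18k+4M/n=:\omega .
\]
Let $\osc$ denote the maximum entry minus the minimum entry. Each average $\bar\psi_a$ gives weight at least $1/(2n)$ to each of the first $n$ columns, so any two of them differ by at most $\frac12\osc\psi$. Hence $\osc\phi\le2\omega+\frac12\osc\psi$. By symmetry, $\osc\psi\le2\omega+\frac12\osc\phi$, and so $\osc\psi\le4\omega$. For $e=(a,b)\notin E$, we conclude that $|g_e(\Delta)|=|\phi_a+\psi_b|\le5\omega$.
\end{proof}

\subsection{The Adversary}

\para{Levels.}
Tile the $n\times n$ cells outside $E_0$ with $2\times2$ blocks. Order the blocks so that consecutive blocks lie in the same two rows or the same two columns. Each block contributes three \defnn{levels}. The first is a single cell, which shares a row or column with the last cell of the previous block (if there is one). The second consists of the two cells of the block that share a row or column with the first. The third is the remaining cell. This gives levels $L_1,\dots,L_K$, with $K=3n^2/4$. Set $E_h=E_0\cup L_1\cup\dots\cup L_h$.

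For $1\le h<K$, every $e\in L_{h+1}$ lies in a rectangle with
\begin{equation}\label{eq:levels}
o\in E_{h-1}\qquad\text{and}\qquad L_h\subseteq\{f,f'\}\subseteq L_h\cup E_0 .
\end{equation}
Indeed, if $|L_h|=2$, then the rectangle is the block of $e$. Otherwise, $e$ shares a row or column with the cell of $L_h$, and we complete the rectangle in row $1$ or column $1$, respectively.

\para{Moves.}
Let $i$ be the end of $\alpha_1$ and $j$ the start of $\beta_1$. Let $Z$ be the matrix with $Z_{ij}=1$, $Z_{ii}=-1$, and zeros elsewhere. A \defnn{burst} consists of $s$ slots with arrivals $I+Z$, then any finite number of $E_0$-steps, and then $s$ slots with arrivals $P_{(1,1)}-Z$. An \defnn{$h$-move} is a burst or an $E_h$-step. A \defnn{history} is a finite sequence of $K$-moves starting from the empty switch.

In a history, each input receives one packet per slot. So does each output, except during a burst, when output $j$ runs up to $s$ packets ahead and output $i$ runs up to $s$ packets behind. Every history is therefore $s$-admissible. If histories reach arbitrarily large backlogs, then there is nothing to prove. So let $B$ be the largest backlog that occurs in any history.

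Call a slot \defnn{$h$-bad} if it is wasteful or serves some $P_c$ with $c\notin E_h$. A history is \defnn{$h$-final} if no continuation by $h$-moves contains an $h$-bad slot. This property is preserved by further $h$-moves.

\begin{lemma}\label{lem:final}
Every history can be continued by $h$-moves to an $h$-final history whose state is $E_h$-settled.
\end{lemma}
\begin{proof}
Exactly $N$ packets arrive in each slot. So the total number of packets never decreases, and it increases in each wasteful slot. It is at most $N^2B$. Any other $h$-bad slot decreases $q_c$ for some $c\notin E_h$, and $h$-moves never increase this entry. Hence, if we keep appending continuations that contain an $h$-bad slot, we must eventually stop, and the history is then $h$-final. Now apply Lemma~\ref{lem:settle}.
\end{proof}

\subsection{Finishing the Proof}

Define $R_1=s/2=12000k$ and $R_{h+1}=0.98\,|L_h|\,R_h$. Note that $|L_h|R_h\ge R_1$ for all $h$, and that $R_{h+3}\ge1.8R_h$.

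\begin{lemma}\label{lem:charge}
Let $1\le h\le K$. If a history is $(h-1)$-final and its state is $E_{h-1}$-settled, then every cell of $L_h$ has slack at least $R_h$.
\end{lemma}
\begin{proof}
We use induction on $h$. For $h=1$, let $Q$ be the state and $e$ the cell of $L_1$, and take the rectangle with $o=(1,1)$. Run the first $s$ slots of a burst. Since the burst can be completed, none of these slots is $0$-bad. They lead to
\[
Q'=Q+sZ+\sum_{c\in E_0}y_c(I-P_c),\qquad y\ge0 .
\]
Adding $Z$ lowers each slack by at most $2$ and raises none. Serving a cell raises each slack by between $2k-1$ and $6k$. A cell can be served only if its slack after the arrivals is at most $0$, and $g_c(I)=3k$. If this happens after $Y'$ earlier services, then $-2s+(2k-1)Y'\le0$. Hence $Y\le3s/k$.

It follows that all slacks of $Q'$ are at least $-3s$, and that $g_f(Q'),g_{f'}(Q')\le19s$. Any sequence of $\{f,f'\}$-steps from $Q'$ is part of a burst, so Lemma~\ref{lem:rect} applies and gives $\Gamma(Q')\le12k+0.19s$. On the other hand, $\Gamma(Z)=1$, and each service changes $\Gamma$ by at most $1$. So
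\[
\Gamma(Q')\ge\Gamma(Q)+s-Y\ge-9k-g_e(Q)+s-3s/k .
\]
Together, these bounds give $g_e(Q)\ge s/2$.

Now assume the lemma for $h$, and take an $h$-final history with an $E_h$-settled state $Q^*$. Using Lemma~\ref{lem:final}, continue it by $(h-1)$-moves to an $(h-1)$-final history with an $E_{h-1}$-settled state $Q$. This history is still $h$-final. Let $\Sigma=\sum_{c\in L_h}g_c(Q)$. By induction, each term is at least $R_h$, so $\Sigma\ge|L_h|R_h\ge12000k$.

Fix $e\in L_{h+1}$. Lemma~\ref{lem:rect}, applied to the rectangle in \eqref{eq:levels} with $M=\Sigma$, gives
\[
g_e(Q)\ge g_f(Q)+g_{f'}(Q)-g_o(Q)-12k-\Sigma/100\ge0.99\,\Sigma-18k .
\]
No $h$-bad slot occurred between $Q^*$ and $Q$, and the copies of $Z$ in each burst cancel. So $\Delta=Q-Q^*$ is a combination of the matrices $I-P_c$ with $c\in E_h$. It satisfies $|g_c(\Delta)|\le6k$ on $E_{h-1}$ and $|g_c(\Delta)|\le2\Sigma$ on $L_h$. By Lemma~\ref{lem:transfer},
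\[
g_e(Q^*)\ge(0.99-40/n)\,\Sigma-108k\ge0.98\,\Sigma\ge R_{h+1}.\qedhere
\]
\end{proof}

We can now prove the main result.

\thmlower*
\begin{proof}
Take $\sigma=s$. By Lemmas~\ref{lem:final} and~\ref{lem:charge}, some history ends with a slack of at least $R_K\ge1.8^{\,n^2/4-1}R_1$. A slack is at most the sum of $3k$ diagonal entries. Hence $B\ge R_K/(3k)=2^{\Omega(N^2)}$.
\end{proof}

\section{Upper Bounding Backlog}\label{sec:upper}

We may assume that $\sigma$ is an integer. We first give a schedule to compare against. Like the node-weighted schedulers of~\cite{GSS}, it serves the most loaded ports.

\begin{lemma}\label{lem:reference}
For $\sigma$-admissible traffic, there is an online schedule under which no input or output ever has more than $2N(\sigma+1)$ packets waiting.
\end{lemma}
\begin{proof}
Let $H=N(\sigma+1)$. Call a port \emph{heavy} in a slot if it has at least $H$ packets after the arrivals. We show by induction that no port then has more than $H+\sigma$ packets, and that all heavy ports can be served.

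Suppose that a port is heavy in each of the last $\tau$ slots, including the current one, but not in the slot before them. It began these slots with at most $H-1$ packets, received at most $\tau+\sigma$, and has been served $\tau-1$ times. So it has at most $H+\sigma$ packets.

Now consider the bipartite graph of nonempty queues. A set of $x\le N$ heavy inputs has at least $xH/(H+\sigma)>x-1$ neighbors. By Hall's theorem, some matching covers all heavy inputs, and likewise some matching covers all heavy outputs. In a bipartite graph, this implies that a single matching covers both sets~\cite{MD}.
\end{proof}

Let $Q_t^*$ and $S_t^*$ be the states and departures of this schedule, and set $X_t=Q_t-Q_t^*$. Then
\begin{equation}\label{eq:diff}
X_t=X_{t-1}+S_t^*-S_t\qquad\text{and}\qquad\|Q_t^+-X_t\|=\|Q_t^*+S_t\|\le\omega:=3N^2(\sigma+1).
\end{equation}
For a nonempty face $F$ of $\mathcal P$, let $\mathcal N_F$ be its normal cone, that is, the set of $Y$ such that every point of $F$ maximizes $\ip{Y}{\cdot}$ over $\mathcal P$. Let $r_F=\omega(5N)^{\dim F}$, and define
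\[
\Phi(X)=\max_{F}\ \max_{Y\in\mathcal N_F}\ \bigl(\|X\|^2-\|X-Y\|^2+r_F^2\bigr).
\]
The normal cones cover the whole space, so $\Phi(X)\ge\|X\|^2$.

\begin{lemma}\label{lem:face}
If $(F,Y)$ attains the maximum in $\Phi(X_t)$, then $S_t\in F$.
\end{lemma}
\begin{proof}
Since $\Phi(X_t)\ge\|X_t\|^2$, we have $\|X_t-Y\|\le r_F$. Write the nonnegativity, row, and column constraints of $\mathcal P$ as $\ip{a_j}{\cdot}\le b_j$. Each $a_j$ has norm at most $\sqrt N$, and $b_j-\ip{a_j}{S_t}\in\{0,1\}$. By duality, $Y=\sum_j\mu_ja_j$, where $\mu\ge0$ is supported on constraints that are tight on $F$.

Let $J$ be the set of constraints that are not tight at $S_t$, and let $M$ be a vertex of $F$. Since $S_t$ maximizes $\ip{Q_t^+}{\cdot}$,
\[
\sum_{j\in J}\mu_j=\ip{Y}{M-S_t}\le\ip{Y-Q_t^+}{M-S_t}\le(r_F+\omega)\sqrt{2N}\le2\sqrt{2N}\,r_F .
\]
Set $Y'=\sum_{j\notin J}\mu_ja_j$. Then $\|X_t-Y'\|\le4Nr_F$, and $Y'\in\mathcal N_{F'}$, where $F'$ is the smallest face that contains both $F$ and $S_t$. If $S_t\notin F$, then $r_{F'}\ge5Nr_F$. This gives $r_{F'}^2-\|X_t-Y'\|^2\ge9N^2r_F^2>r_F^2$, contradicting the choice of $(F,Y)$.
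\end{proof}

\thmupper*
\begin{proof}
Let $(F,Y)$ attain $\Phi(X_t)$. By Lemma~\ref{lem:face} and \eqref{eq:diff}, $\ip{Y}{X_t-X_{t-1}}=\ip{Y}{S_t^*-S_t}\le0$. Therefore
\[
\Phi(X_t)=2\ip{X_t}{Y}-\|Y\|^2+r_F^2\le2\ip{X_{t-1}}{Y}-\|Y\|^2+r_F^2\le\Phi(X_{t-1}).
\]
It follows that $\|X_t\|^2\le\Phi(0)=r_{\mathcal P}^2$, and so $\|Q_t\|\le\omega(5N)^{N^2}+\omega$.
\end{proof}

\section{Trading Time for Backlog at Constant Rates}\label{sec:jitter}

In this section we prove Theorem~\ref{thm:jitter}. Subsections~\ref{sub:network} and~\ref{sub:pump} analyze an idealized process, and Subsection~\ref{sub:simulate} makes the switch follow it. We fix an even integer $m\ge3840$, set $D=8m^2$, and let constants in asymptotic notation depend on $m$.

\subsection{The Idealized Process}\label{sub:network}

We build a weighted graph $(V,E)$ whose edges are either \defnn{diodes} or \defnn{wires}. It has levels $1,\dots,K+1$. Level $h$ has nodes $a_{h,j}$ and $b_{h,j}$ for $j\in[m]$. These are all distinct, except that $a_{h,1}=b_{h,m}$; we call this node $z_h$. The edges are:
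\begin{itemize}
\item for $h\le K$ and $j\in[m]$, a diode $(h,j)$ of weight $D$, joining $a_{h,j}$ and $b_{h,j}$;
\item for all $h$ and $j<m$, a wire of weight $D$, joining $b_{h,j}$ and $a_{h,j+1}$;
\item for $h\le K$ and odd $j$, a wire of weight $1$, joining $z_h$ and $b_{h+1,j}$.
\end{itemize}

A \defnn{configuration} $X$ assigns a real number $u(a)$ to each node and $x(e)$ to each edge. We use the inner product for which $\|X\|^2=\sum_au(a)^2+\sum_ew_ex(e)^2$, where $w_e$ is the weight of $e$. The slack of an edge $e=ab$ is
\[
g_e(X)=u(a)+u(b)-x(e)=\ip{n_e}{X},
\]
where $n_e$ equals $1$ at $a$ and $b$, equals $-1/w_e$ at $e$, and is zero elsewhere.

Let $\mathcal W$ be the subspace on which all wires have slack $0$. A point of $\mathcal W$ is determined by its node and diode coordinates, which are arbitrary. For a diode $e$, let $c_e$ be the projection of $n_e$ onto $\mathcal W$. Let $\mathcal V_h$ be the span of the $c_e$ in levels at most $h$, and let $G_h=\sum_jg_{(h,j)}$.

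\begin{lemma}\label{lem:geometry}
Let $X\in\mathcal W$ and $h\le K$.
\begin{enumerate}
\item[(a)] For each diode $e$, there is $\xi_e\in\mathcal W$ with $\|\xi_e\|\le\sqrt m$, at which $e$ has slack $1$ and all other diodes have slack $0$.
\item[(b)] We have $|u(z_h)|\le2\|X\|/\sqrt m$ and $|G_h(X)-2u(z_h)|\le\|X\|/(2\sqrt m)$. In particular, $|G_h(X)|\le5\|X\|/\sqrt m$.
\item[(c)] If $h<K$ and $X\in\mathcal V_h$, then $|g_{(h+1,j)}(X)|\le\|X\|/\sqrt m$ for all $j$. For odd $j$, we have $g_{(h+1,j)}(X)=-\beta u(z_h)$, where $\beta=\frac{D+1}{3D+2}\ge\frac13$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $e=(h,j)$, put $\frac12$ on the nodes $a_{h,i}$ with $i\le j$ and $b_{h,i}$ with $i\ge j$. Put $-\frac12$ on the other nodes of level $h$, and $0$ on all remaining nodes and all diodes. The slacks are as claimed. Every wire of weight $D$ gets $0$, so the squared norm is at most $(2m-1)/4+m/4\le m$.

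(b) For each odd $j$, the node $b=b_{h+1,j}$ and its wire to $z_h$ contribute $u(b)^2+(u(b)+u(z_h))^2\ge u(z_h)^2/2$ to $\|X\|^2$. This gives the first bound. Next, $G_h(X)-2u(z_h)$ is a signed sum of the coordinates of the $2m-1$ edges of weight $D$ in level $h$. So it has absolute value at most $\sqrt{2m/D}\,\|X\|$.

(c) If $X'\in\mathcal W$ agrees with $X$ on the nodes and diodes of levels at most $h$, then $X'-X$ is orthogonal to $\mathcal V_h$. Thus $X$ has the least norm among all such $X'$. It follows that $X$ vanishes on the diodes of level $h+1$, and on the nodes of that level that are not connected to $z_h$ by a path of wires. For odd $j$, the pair $(p,q)=(u(b_{h+1,j}),u(a_{h+1,j+1}))$ minimizes $p^2+q^2+(p+u(z_h))^2+D(p+q)^2$. So $p=-\beta u(z_h)$ and $q=\frac D{3D+2}u(z_h)$. The diodes of level $h+1$ have slack $p$ for odd indices and $q$ for even indices, and the claim follows from (b).
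\end{proof}

For $\theta\in\{0,1\}$, let $\mathcal C_h^\theta$ be the set of $X\in\mathcal W$ in which all diodes of levels at most $h$ have nonnegative slack and $g_{(1,1)}(X)\ge\theta$. A \defnn{drive} is a sequence $\theta_1,\dots,\theta_\tau\in\{0,1\}$. Given $\ell\in\mathcal V_h$, the \defnn{$(h,\ell)$-run} of the drive is defined by letting $X_t$ be the nearest point of $\mathcal C_h^{\theta_t}$ to $X_{t-1}-\ell$. By the optimality conditions for this projection,
\begin{equation}\label{eq:kkt}
X_t=X_{t-1}-\ell+\sum_e\nu_e(t)c_e,\qquad\nu_e(t)\ge0,
\end{equation}
where the sum is over the diodes of levels at most $h$, and $\nu_e(t)>0$ only if the constraint of $e$ is tight at $X_t$. In particular, a run that starts at $0$ stays in $\mathcal V_h$. We will repeatedly use the fact that projection onto a closed convex set does not increase distances.

\subsection{Amplifying One Level at a Time}\label{sub:pump}

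Set $\gamma=m/480$ and $\kappa=110000m^2$, and define
\[
B_h=\sqrt m\,\gamma^{h-1},\qquad T_h=\kappa^{h-1},\qquad\lambda_h=\frac{\sqrt m\,B_h}{80T_h},\qquad\ell_h=\sum_{i\le h}\lambda_i\sum_jc_{(i,j)} .
\]
The rates $\lambda_h$ are decreasing. By Lemma~\ref{lem:geometry}(b), $\|\ell_h-\ell_{h-1}\|\le B_h/(16T_h)$, and so $\|\ell_h\|\le B_1/8$.

\begin{lemma}\label{lem:pump}
For each $h\le K$, there is a drive of length at most $T_h$ whose $(h,\ell_h)$-run from $0$ has norm at most $2B_h$ throughout, and ends with $u(z_h)\ge B_h/(8\sqrt m)$.
\end{lemma}
\begin{proof}
It suffices to prove the following statement.
\begin{quote}
$(*_h)$ There is a drive of length at most $T_h$ whose $(h,\ell_{h-1})$-run from $0$ has norm at most $1.5B_h$ throughout, and ends with $u(z_h)\ge B_h/(4\sqrt m)$.
\end{quote}
Indeed, replacing $\ell_{h-1}$ by $\ell_h$ moves each point of the run by at most $B_h/16$, which changes $u(z_h)$ by at most $B_h/(8\sqrt m)$.

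For $(*_1)$, use one step with $\theta_1=1$. Then $\|X_1\|\le\|\xi_{(1,1)}\|\le\sqrt m$ and $G_1(X_1)\ge1$, so $u(z_1)\ge1/4$ by Lemma~\ref{lem:geometry}(b).

Now assume the lemma for $h<K$, with run $\bar X_0,\dots,\bar X_\tau$, and write $B=B_h$. We prove $(*_{h+1})$. Let $F$ be the set of points of $\mathcal C_{h+1}^0$ at which all diodes of levels at most $h$ have slack $0$. We build an $(h+1,\ell_h)$-run out of \emph{periods}, each of which starts and ends in $F$. The first starts at $0$. We begin a new period as long as the current point $Y$ satisfies $\|Y\|<\gamma B$.

\para{The two potentials.}
A period begins by replaying the drive of $\bar X$ from $X_0=Y$. The first potential is $\|\Delta_t\|^2$, where $\Delta_t=X_t-Y-\bar X_t$. The second is
\[
\Psi(X)=\Bigl\langle X,\ \sum_j\xi_{(h+1,j)}\Bigr\rangle\le m^{3/2}\|X\| .
\]
By \eqref{eq:kkt}, step $t$ increases $\Psi$ by $\sum_j\nu_{(h+1,j)}(t)$. So $\Psi$ never decreases.

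Let $\bar\nu$ be the multipliers of $\bar X$, which are zero on level $h+1$. Then
\[
\|\Delta_t\|^2-\|\Delta_{t-1}\|^2\le2\ip{\Delta_t}{\Delta_t-\Delta_{t-1}}=2\sum_e\bigl(\nu_e(t)-\bar\nu_e(t)\bigr)g_e(\Delta_t).
\]
For $e$ in a level at most $h$, we have $g_e(Y)=0$, and the term is nonpositive because a multiplier is positive only at a tight constraint. For $e$ in level $h+1$ with $\nu_e(t)>0$, Lemma~\ref{lem:geometry}(c) gives $g_e(\Delta_t)=-g_e(Y)-g_e(\bar X_t)\le2B/\sqrt m$. Summing over time,
\begin{equation}\label{eq:two}
\|\Delta_t\|^2\le\frac{4B}{\sqrt m}\bigl(\Psi(X_t)-\Psi(Y)\bigr).
\end{equation}

\para{The first potential must grow.}
If we replayed the whole drive, then Lemma~\ref{lem:geometry}(b,c) would give
\[
\sum_{j\text{ odd}}g_{(h+1,j)}(\Delta_\tau)\ge-G_{h+1}(Y)+\frac m2\cdot\frac13\cdot\frac B{8\sqrt m}\ge-\frac{5\gamma B}{\sqrt m}+\frac{\sqrt m\,B}{48}=\frac{\sqrt m\,B}{96}.
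\]
The odd diodes share no endpoints, so the sum of their vectors $n_e$ has norm at most $2\sqrt m$. Hence $\|\Delta_\tau\|\ge B/200$. We stop the replay at the first $t$ with $\|\Delta_t\|\ge B/200$. By \eqref{eq:two}, $\Psi$ has then increased by at least $\sqrt m\,B/160000$.

A single step has length at most $\|\ell_h\|+\|\xi_{(1,1)}\|\le9B/8$, since adding $\xi_{(1,1)}$ maps $\mathcal C_{h+1}^0$ into $\mathcal C_{h+1}^1$. So the run has stayed within distance $4B$ of $Y$.

\para{Returning to $F$.}
We now set $\theta=0$ until the run reaches $F$. These steps fix $Y$, as \eqref{eq:kkt} holds at $Y$ with $\nu_{(i,j)}=\lambda_i$ for $i\le h$. So the run remains within distance $4B$ of $Y$.

The run reaches $F$ quickly, by a standard sharpness argument (cf.~\cite{Ferris}). Given $X\in\mathcal C_{h+1}^0$, subtracting $g_e(X)\xi_e$ for each diode $e$ of level at most $h$ yields a point of $F$. Therefore $\ip{\ell_h}{X}\ge\zeta\dist(X,F)$, where $\zeta=\lambda_h/\sqrt m=B/(80T_h)$. Suppose that a step takes $X$ to $X'\notin F$. Let $Z$ be the nearest point of $F$ to $X'$, and let $d=\|X'-Z\|$. Since $X'$ is the projection of $X-\ell_h$ onto a convex set containing $Z$,
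\[
\ip{X-X'}{X'-Z}\ge\ip{\ell_h}{X'-Z}=\ip{\ell_h}{X'}\ge\zeta d .
\]
As $F$ is convex, $\dist(X,F)\ge\ip{X-Z}{X'-Z}/d\ge d+\zeta$. So the run reaches $F$ within $4B/\zeta+1$ steps, and the whole period has length at most $322T_h$.

\para{Counting periods.}
At the start of any period, $\Psi<m^{3/2}\gamma B$. So there are at most $160000m\gamma+1\le334m^2$ periods, and their total length is at most $T_{h+1}$. The norm never exceeds $(\gamma+4)B\le1.5B_{h+1}$.

The last period ends at some $Y\in F\cap\mathcal V_{h+1}$ with $\|Y\|\ge B_{h+1}$. The vector $Y-\sum_jg_{(h+1,j)}(Y)\xi_{(h+1,j)}$ is orthogonal to $\mathcal V_{h+1}$, and hence to $Y$. Thus $\|Y\|\le\sqrt m\,G_{h+1}(Y)$, and Lemma~\ref{lem:geometry}(b) gives $u(z_{h+1})\ge\|Y\|/(4\sqrt m)$. This proves $(*_{h+1})$.
\end{proof}

Queues cannot be negative, and we want the load to be below $1$. We add both features to the process. Let $\eta=B_K/(64|V|T_K)$, and let $\mathbf 1$ be the configuration that is $1$ on nodes and $0$ on edges.

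\begin{lemma}\label{lem:floor}
There are configurations $0=X_0,X_1,\dots,X_\tau$, with $\tau\le T_K$ and $X_t=(u_t,x_t)$, and numbers $\lambda_e,\nu_e(t),\mu_t(a)$ in $[0,O(1)]$, with the following properties.
\begin{enumerate}
\item[(a)] $X_t-X_{t-1}=\sum_{e\in E}(\nu_e(t)-\lambda_e)n_e+\mu_t-\eta\mathbf1$, where $\mu_t$ is zero on edges.
\item[(b)] For each node $a$, we have $u_t(a)\ge0$, with equality if $\mu_t(a)>0$.
\item[(c)] For each edge $e=ab$, we have $-1\le x_t(e)\le u_t(a)+u_t(b)$. If $\nu_e(t)>0$, then $x_t(e)\ge u_t(a)+u_t(b)-1$.
\item[(d)] Some coordinate of $X_\tau$ has absolute value $\Omega(\gamma^K/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the drive and the run $\bar X$ from Lemma~\ref{lem:pump} with $h=K$. Let $X_t$ be the projection of $X_{t-1}-\ell_K-\eta\mathbf1$ onto $\{X\in\mathcal C_K^{\theta_t}:u\ge0\}$. The optimality conditions give (a) and (b), where $\lambda_e=\lambda_h$ for a diode of level $h$, and where the coefficient of each wire is some real number.

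Lowering the coordinate of diode $(1,1)$ by $1$ makes $X_{t-1}$ feasible. So each step has length at most $\|\ell_K\|+\eta\sqrt{|V|}+\sqrt D=O(1)$. Reading (a) first on the edges and then on the nodes shows that all coefficients are $O(1)$. For wires, we can therefore take $\lambda_e$ to be a large constant, so that $\nu_e(t)\ge0$. Part (c) is immediate for wires. For a diode, it holds because $x_t(e)$ decreases only when the constraint of $e$ is tight.

The optimality conditions also say that $X_t$ is the projection of $X_{t-1}-\ell_K-\eta\mathbf1+\mu_t$ onto $\mathcal C_K^{\theta_t}$. Hence $\|X_\tau-\bar X_\tau\|\le\sum_t\|\mu_t\|_1+\eta|V|\tau$. The linear function $\mathcal M(X)=\sum_au(a)+2\sum_ew_ex(e)$ vanishes on every $n_e$, so $\mathcal M(X_\tau)=\sum_t\|\mu_t\|_1-\eta|V|\tau$. Finally, $\|\bar X_\tau\|\ge B_K/16$ by Lemma~\ref{lem:geometry}(b). Combining these facts,
\[
\|X_\tau\|+\mathcal M(X_\tau)\ge B_K/16-2\eta|V|\tau\ge B_K/32 .
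\]
There are $O(K)$ coordinates, so (d) follows.
\end{proof}

\subsection{Finishing the Proof}\label{sub:simulate}

It remains to make MaxWeight follow the configurations of Lemma~\ref{lem:floor}.

\begin{lemma}\label{lem:simulate}
For every $s\ge1$, there is an integer $L=O(Ks)$, and traffic on $O(K)$ ports with jitter $O(s)$ and load $1-2s\eta/L$, such that the backlog after $L\tau$ slots is at least $s$ times the largest coordinate of $X_\tau$. This holds for every tie-breaking rule.
\end{lemma}
\begin{proof}
Replace each node by a group of $2D$ ports, where a port is an input and the output with the same index. For each edge $e=ab$, take a $2w_e$-regular bipartite graph between the two groups, and call its edges the \emph{copies} of $e$. Each port lies in $O(1)$ copies. Packets arrive only on the diagonal and at the queues $(i,j)$ and $(j,i)$ of copies $ij$. These two queues will always have the same length.

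In each slot, the unique heaviest permutation of these ports will be either the identity or the transposition of a copy. We call the latter a \emph{swap}. Any further ports of the switch receive no traffic, and do not affect which packets leave. A port $i$ \emph{idles} if the identity is served while queue $(i,i)$ is empty.

Divide time into frames of $L$ slots. We arrange that, by the end of frame $t$:
\begin{itemize}
\item each queue of a copy of $e$ has received $H_0+\lfloor s\lambda_et/w_e\rfloor$ packets, with new packets always arriving in the first slot of a frame;
\item each copy of $e$ has been swapped $\lfloor(s/w_e)\sum_{t'\le t}\nu_e(t')\rfloor$ times;
\item each port in the group of $a$ has idled $\lfloor2s\sum_{t'\le t}\mu_{t'}(a)\rfloor$ times.
\end{itemize}
Let $n_0=O(s)$ be a positive integer that bounds the number of swaps of a copy, and of idle slots of a port, in any one frame. Set $H_0=n_0+\lceil s\rceil+1$ and $H=H_0+n_0+1$.

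Fix a frame $t$, and let $U_i=su_t(a)$ for each port $i$ in the group of $a$. Throughout the frame, a queue of a copy of $e$ has length between $H_0+sx_t(e)-1$ and $H+sx_t(e)$. By Lemma~\ref{lem:floor}(b,c), it is never empty, and
\begin{equation}\label{eq:offdiag}
Q^+_{ij}\le U_i+U_j+H\ \text{ for all }i\ne j,\qquad Q^+_{ij}\ge U_i+U_j+n_0\ \text{ if $ij$ is to be swapped.}
\end{equation}

\para{Controlling MaxWeight.}
By choosing the diagonal arrivals, we can hold a diagonal entry $Q^+_{ii}$ fixed from one slot to the next, raise it by any amount, or lower it by $1$ when it is served. Its \emph{rest value} is $\lceil2U_i\rceil+4H$. At the start of the frame, we immediately raise all entries that are below their rest values, and we lower the others to their rest values over $O(s)$ slots.

Suppose that $Q^+_{pp}\ge2U_p$ for $p\in\{i,j\}$, and that all other diagonal entries are at least their rest values. Consider a permutation that moves exactly the ports in a set $M\not\subseteq\{i,j\}$. By \eqref{eq:offdiag}, its weight minus that of the identity is at most
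\[
\sum_{p\in M}(2U_p+H-Q^+_{pp})\le2H-3H<0 .
\]
So only the identity or the transposition of $i$ and $j$ can be served. In particular, the identity is served whenever at most one entry is below its rest value.

If port $i$ must idle in this frame, then $U_i=0$. We lower $Q^+_{ii}$ to $0$, hold it there for the required number of slots, and restore it.

To swap a copy $ij$ exactly $r$ times, where $1\le r\le n_0$, set $d_i=\lceil2U_i\rceil+r$ and $d_j=2Q^+_{ij}+1-d_i$. By \eqref{eq:offdiag}, $d_j\ge2U_j+r$, and both numbers are at most the corresponding rest values. Lower the two diagonal entries to $d_i$ and $d_j$. The identity is strictly heaviest up to and including the slot in which they get there. Then withhold arrivals from both entries. The quantity $Q^+_{ii}+Q^+_{jj}-2Q^+_{ij}$ now alternates between $-1$ and $1$, so MaxWeight alternates between the swap and the identity. After the $r$th swap, restore both entries. Neither port idles during this process.

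Each of these $O(K)$ tasks takes $O(s)$ slots. We perform them one at a time, and hold all entries at rest for the remainder of the frame. So $L=O(Ks)$ suffices. At the end of the last frame, the queues are at least $s$ times the corresponding coordinates of $X_\tau$.

\para{Bounding the jitter.}
Give each queue of a copy of $e$ the rate $s\lambda_e/(w_eL)$. Give each diagonal queue in the group of $a$ the rate $1-(2s/L)(\eta+\sum_{e\ni a}\lambda_e)$, which is nonnegative if the constant in $L$ is large enough. Every row and column sum equals $1-2s\eta/L$. Off the diagonal, the jitter is $O(s)$ by construction.

Consider a slot $T$ in frame $t$. The number of arrivals at $(i,i)$ so far is its current length, plus $T$, minus the number of swaps and idle slots of $i$. Up to an error of $O(s)$, this equals
\[
2su_t(a)+T-2s\sum_{t'\le t}\Bigl(\mu_{t'}(a)+\sum_{e\ni a}\nu_e(t')\Bigr)=T-2st\Bigl(\eta+\sum_{e\ni a}\lambda_e\Bigr),
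\]
by Lemma~\ref{lem:floor}(a). Since $|t-T/L|\le1$, the jitter on the diagonal is also $O(s)$.
\end{proof}

\thmjitter*
\begin{proof}
Since $\kappa/\gamma^2$ is an absolute constant, we can choose $m$ so that $\kappa\le\gamma^{2+\delta/2}$. Apply Lemma~\ref{lem:simulate} with $s=\Theta(\sigma)$, chosen so that the jitter is at most $\sigma$ and $1\le s\le\sigma$. Let $K$ be the least integer for which the bound in Lemma~\ref{lem:floor}(d) is at least $R\sigma/s$. All coordinates are at least $-1$, so the large coordinate is positive, and the backlog reaches $R\sigma$.

We have $K=O(\log R)$ and $\gamma^K=O(RK)$. So the traffic uses $O(\log R)$ ports, and it lasts for $O(\sigma K\kappa^K)=O(\sigma R^{2+\delta})$ slots. Its load is $1-\eps$, where $\eps=2s\eta/L=\Omega\bigl((\gamma/\kappa)^K/K^2\bigr)=\Omega(R^{-1-\delta})$.
\end{proof}

We close with the consequence for the sensitivity constant. Theorem~2 of~\cite{STG}, specialized to the switch, states that there is a constant $C_N$ such that, for all traffic, all $\Lambda\ge0$, and all $T$, the queues at time $T$ are within distance
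\[
C_N\Bigl(1+\|\Lambda\|+\max_{t\le T}\Bigl\|\sum_{t'\le t}(A_{t'}-\Lambda)\Bigr\|\Bigr)
\]
of the fluid solution with rate $\Lambda$ and the same initial state.

\begin{corollary}\label{cor:sens}
Any such constant satisfies $C_N\ge2^{\Omega(N)}$.
\end{corollary}
\begin{proof}
If $\Lambda\in\mathcal P$, then the fluid solution that starts at $0$ stays at $0$. Apply Theorem~\ref{thm:jitter} with $\delta=1$, $\sigma=C$, and $R=2^{\Omega(N)}$. The displayed bound is $O(NC_N)$, while the backlog reaches $R$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Adler} R.~Adler, B.~Kitchens, M.~Martens, C.~Pugh, M.~Shub, and C.~Tresser. Convex dynamics and applications. \emph{Ergodic Theory and Dynamical Systems}, 25(2), 2005.

\bibitem{AW} T.~Ameen and W.~Wang. Approaching optimal scaling of queue size for an input-queued switch. arXiv:2610.37521, 2026.

\bibitem{AJS} M.~Andrews, K.~Jung, and A.~Stolyar. Stability of the max-weight routing and scheduling protocol in dynamic networks and at critical loads. In \emph{STOC}, 2007.

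\bibitem{AZ} M.~Andrews and L.~Zhang. Scheduling over nonstationary wireless channels with finite rate sets. \emph{IEEE/ACM Transactions on Networking}, 14(5), 2006.

\bibitem{BKRSW} A.~Borodin, J.~Kleinberg, P.~Raghavan, M.~Sudan, and D.~P. Williamson. Adversarial queuing theory. \emph{Journal of the ACM}, 48(1), 2001.

\bibitem{CW} J.~D. Cockcroft and E.~T.~S. Walton. Experiments with high velocity positive ions (I). \emph{Proceedings of the Royal Society A}, 136, 1932.

\bibitem{Cruz} R.~L. Cruz. A calculus for network delay, part I. \emph{IEEE Transactions on Information Theory}, 37(1), 1991.

\bibitem{GVB} W.~Czerwi\'nski, D.~Dadush, E.~Ergen, A.~Ghosh, S.~Lasota, and \L.~Orlikowski. Greedy vector balancing. arXiv:2606.17991, 2026.

\bibitem{DP} J.~G. Dai and B.~Prabhakar. The throughput of data switches with and without speedup. In \emph{INFOCOM}, 2000.

\bibitem{Dickson} J.~F. Dickson. On-chip high-voltage generation in MNOS integrated circuits using an improved voltage multiplier technique. \emph{IEEE Journal of Solid-State Circuits}, 11(3), 1976.

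\bibitem{Ferris} M.~C. Ferris. Finite termination of the proximal point algorithm. \emph{Mathematical Programming}, 50, 1991.

\bibitem{GSS} G.~R. Gupta, S.~Sanghavi, and N.~B. Shroff. Node weighted scheduling. In \emph{SIGMETRICS}, 2009.

\bibitem{KN} W.~Kuszmaul and S.~Narayanan. Optimal time-backlog tradeoffs for the variable-processor cup game. In \emph{ICALP}, 2022.

\bibitem{LTX} H.~Liang, C.~Tang, and Y.~Xu. Finite-time queue peak laws in stochastic networks: logarithmic scaling after geometric thresholds. arXiv:2606.18218, 2026.

\bibitem{MS} S.~T. Maguluri and R.~Srikant. Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. \emph{Stochastic Systems}, 6(1), 2016.

\bibitem{MMAW} N.~McKeown, A.~Mekkittikul, V.~Anantharam, and J.~Walrand. Achieving 100\% throughput in an input-queued switch. \emph{IEEE Transactions on Communications}, 47(8), 1999.

\bibitem{MD} N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canadian Journal of Mathematics}, 10, 1958.

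\bibitem{RGT} M.~Rosenblum, M.~X. Goemans, and V.~Tarokh. Universal bounds on buffer size for packetizing fluid policies in input queued, crossbar switches. In \emph{INFOCOM}, 2004.

\bibitem{ST} A.~Sharifnassab and J.~N. Tsitsiklis. Jumping fluid models and delay stability of Max-Weight dynamics under heavy-tailed traffic. arXiv:2111.07420, 2021.

\bibitem{STG} A.~Sharifnassab, J.~N. Tsitsiklis, and S.~J. Golestani. Fluctuation bounds for the Max-Weight policy, with applications to state space collapse. \emph{Stochastic Systems}, 10(3), 2020. arXiv:1810.09180.

\bibitem{STGhybrid} A.~Sharifnassab, J.~N. Tsitsiklis, and S.~J. Golestani. Sensitivity to cumulative perturbations for a class of piecewise constant hybrid systems. arXiv:1807.08139, 2018.

\bibitem{TE} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Transactions on Automatic Control}, 37(12), 1992.

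\end{thebibliography}

\end{document}
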